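\documentclass[12pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\title{Global Continuation for a Diffusive Hamilton-Jacobi Equation in Rough Domains: the Critical H\"older Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t-\Delta_pu+|Du|^q=f$ in a bounded domain of $\R^N$, with a Dirichlet condition in the viscosity sense. For $q>p\geq2$ and a $C^2$-boundary, Attouchi and Barles obtained a unique continuous global solution. We treat all $q>p>1$ and determine how rough the boundary may be. A continuous global solution exists in every $C^{0,\gamma}$-domain, for all continuous data, if and only if $\gamma>1/(q-p+1)$. Uniqueness comes from a Strong Comparison Result, which we prove for merely continuous boundaries when $N\leq3$ or $p=2$, and for all $N$ and $p$ when $\gamma>1/2$. Finally, among domains with continuous boundary and thick exterior, the latter being automatic in the plane, we characterize those in which a continuous solution always exists.
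\end{abstract}

\noindent{\bf Key-words:} viscous Hamilton-Jacobi equations, generalized Dirichlet problem, $p$-Laplacian, H\"older domains, strong comparison, subhyperbolic distance.

\section{Introduction and Main Results}

This article deals with the problem
\begin{align}
u_t-\operatorname{div}\left(|Du|^{p-2}Du\right)+|Du|^q&=f(x,t)&&\text{in }\Omega\times(0,+\infty),\label{pb}\\
u(x,0)&=u_0(x)&&\text{on }\oO,\\
u(x,t)&=g(x,t)&&\text{on }\pO\times(0,+\infty),\label{bc}
\end{align}
where $\Omega$ is a bounded domain of $\R^N$, $N\geq2$, and $q>p>1$. By \emph{data} we always mean functions $u_0\in C(\oO)$, $f\in C(\oO\times[0,\infty))$ and $g\in C(\pO\times[0,\infty))$ with $u_0=g(\cdot,0)$ on $\pO$.

Since $q>p$, the gradient may blow up on the boundary in finite time, and the solution may then detach from $g$. Condition \eqref{bc} is therefore understood in the generalized sense of viscosity solutions, recalled in Section~2. Barles and Da Lio \cite{BDL} proved that, for $p=2$ and a smooth domain, there is a unique global solution which is continuous on $\oO\times[0,\infty)$. We call such a solution a \emph{continuous solution}. Attouchi and Barles \cite[Theorem 1.1]{AB} obtained the same conclusion for $q>p\geq2$ in $C^2$-domains. Later works on the loss of boundary conditions \cite{PS,QR} and on the boundary behavior of state-constrained solutions \cite{Ni} are also set in smooth domains.

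Smoothness is used twice in \cite{AB}. It gives the continuity of regularized subsolutions up to the boundary, through the H\"older estimates of Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} and of Barles \cite{Ba}. It also provides an inward vector field, along which one variable is pushed in the proof of the Strong Comparison Result (SCR). This second device goes back to Soner \cite{So}; see \cite{Ka,BR} for second-order equations and \cite{Ch} for Bellman equations in certain non-smooth domains. In its usual form it requires an interior cone.

Our aim is to find out what is really needed. We say that $\Omega$ is \emph{of class $C^0$} (resp.\ $C^{0,\gamma}$) if each boundary point has an open neighborhood $V$, called a chart, such that
$$\Omega\cap V=\{x\in V:\ x_N>\phi(x')\}$$
in suitable orthonormal coordinates, with $\phi$ continuous (resp.\ $\gamma$-H\"older continuous). The last coordinate vector is the \emph{direction} of the chart. We set
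$$\gamma_*=\frac1{q-p+1},\qquad \beta=1-\gamma_*=\frac{q-p}{q-p+1}.$$
For uniqueness, and only there, we use the assumption
\begin{equation}\tag{H}\label{H}
N\leq3,\quad\text{or}\quad p=2,\quad\text{or}\quad\Omega\text{ is of class $C^{0,\gamma}$ for some }\gamma>1/2.
\end{equation}

Our first result shows that $\gamma_*$ is the critical regularity of the boundary.

\begin{theor}\label{main}
Let $N\geq2$ and $q>p>1$.
\begin{enumerate}[(i)]
\item If $\Omega$ is of class $C^{0,\gamma}$ with $\gamma_*<\gamma\leq1$, then \eqref{pb}--\eqref{bc} has a continuous solution for all data. It is unique if \eqref{H} holds.
\item There is a bounded domain of class $C^{0,\gamma_*}$ in which \eqref{pb}--\eqref{bc}, with $u_0=0$, $f=0$ and $g=t^2$, has no continuous solution.
\end{enumerate}
\end{theor}

In particular, the conclusion of \cite[Theorem 1.1]{AB} holds in all Lipschitz domains and for all $q>p>1$. If $N\leq3$, or $p=2$, or $q\leq p+1$, it holds in all $C^{0,\gamma}$-domains \emph{if and only if} $\gamma>\gamma_*$. One case is not settled: when $N\geq4$, $p\neq2$ and $\gamma_*<\gamma\leq1/2$, we obtain a continuous solution which is the largest one, but we do not prove that it is the only one.

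What fails in (ii) is continuity at the boundary. Comparison can hold without any modulus of continuity for $\pO$.

\begin{theor}[\textbf{SCR}]\label{scr}
Let $q>p>1$, let $\Omega$ be of class $C^0$ and assume \eqref{H}. If $u$ is a subsolution and $v$ a supersolution of \eqref{pb}--\eqref{bc} on $[0,T)$, then $u\leq v$ in $\Omega\times[0,T)$. Moreover, for all data, the problem has exactly one global solution, and this solution is continuous in $\Omega\times[0,\infty)$.
\end{theor}

As in \cite{BDL,AB}, we regularize $u$ in time and multiply it by a constant $\mu<1$. The new difficulty is that a push of size $\eps$ may leave the point at a distance $\rho\ll\eps$ from $\pO$. The push changes the gradient, hence the diffusion matrix, and this produces an error of order $\eps^2/\rho$. To remove it, we make the sizes of the pushes in the various chart directions into additional variables. Wherever the push is not constant, two independent directions are available, and the error in the plane which they span is absorbed by these variables. One more direction is handled by multiplying one viscosity inequality by a scalar. This explains the condition $N\leq3$.

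We then ask in which domains continuity up to the boundary holds. Let $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, fix $x_*\in\Omega$, and set, for $x,y\in\Omega$,
$$\delta(x,y)=\inf_\Gamma\int_\Gamma d^{-\gamma_*}\,ds,\qquad \ell(x)=\delta(x,x_*),$$
where $\Gamma$ runs over the rectifiable curves joining $x$ to $y$ in $\Omega$. This subhyperbolic distance was used by Gehring and Martio \cite{GM} to pass from local to global H\"older estimates. We say that $\Omega$ has a \emph{thick exterior} if there is $c_0\in(0,1)$ such that, for all $z\in\pO$ and $0<r\leq\operatorname{diam}\Omega$, the set $B_r(z)\setminus\oO$ contains a closed flat $(N-1)$-dimensional disc of radius $c_0r$. It suffices to check this for small $r$. Every planar domain of class $C^0$ has a thick exterior: take a segment below $z$ in a chart.

\begin{theor}\label{crit}
Let $q>p>1$ and let $\Omega$ be of class $C^0$ with a thick exterior. The following are equivalent.
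\begin{enumerate}[(a)]
\item Problem \eqref{pb}--\eqref{bc} has a continuous solution for all data.
\item It has a continuous solution for $u_0=0$, $f=0$, $g=t^2$.
\item The function $\ell$ extends to a continuous map from $\oO$ to $[0,+\infty]$.
\end{enumerate}
\end{theor}

By Theorems \ref{scr} and \ref{crit}, condition (c) is necessary and sufficient for the conclusion of \cite[Theorem 1.1]{AB} to hold in a planar domain of class $C^0$. The value $+\infty$ is allowed in (c). At a point where $\ell$ tends to $+\infty$, such as the tip of a very sharp cusp, the boundary condition is never lost.

The paper is organized in the following way. Section~2 contains the definitions and the basic properties of subsolutions. In Section~3 we construct the maximal solution. Theorem~\ref{crit} is proved in Section~4 and Theorem~\ref{main} in Section~5. The SCR is needed only for uniqueness, and we prove it in the Appendix.

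\section{Preliminaries and Boundary Behavior of Subsolutions}

From now on $\Omega$ is of class $C^0$, $R=\operatorname{diam}\Omega$, and $k\geq4$ is a fixed even integer with $k>p/(p-1)$. For $\xi\neq0$ and a symmetric matrix $X$, let
$$a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad F(\xi,X)=-|\xi|^{p-2}\tr(a(\xi)X)+|\xi|^q .$$
We have $\lambda I\leq a(\xi)\leq\Lambda I$, with $\lambda=\min(1,p-1)$ and $\Lambda=\max(1,p-1)$. We put $F(0,X)=0$ if $p\neq2$ and $F(0,X)=-\tr X$ if $p=2$, and we write $F[\varphi]=F(D\varphi,D^2\varphi)$.

A \emph{test function} at $(x_0,t_0)$ is a $C^2$-function $\varphi$. If $p<2$ and $D\varphi(x_0,t_0)=0$, we require in addition that $\varphi=\psi(t)+A|x-x_0|^{m}$ with $A\in\R$ and $m>p/(p-1)$. This way of treating the singularity is a version of the one in \cite{IS,OS}.

A \emph{subsolution on $[0,T)$}, $T\leq\infty$, is a locally bounded usc function $u$ on $\oO\times[0,T)$ with $u(\cdot,0)\leq u_0$ and the following property. If $\varphi$ is a test function at $(x_0,t_0)$ and $u-\varphi$ has a local maximum there, relative to $\oO\times(0,T)$, then
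$$\varphi_t+F[\varphi]\leq f\ \text{ at }(x_0,t_0),\qquad\text{unless }x_0\in\pO\text{ and }u(x_0,t_0)\leq g(x_0,t_0).$$
Supersolutions are lsc and are defined with minima and the reverse inequalities. A function $u$ on $\Omega\times[0,\infty)$ is a \emph{solution} if its semicontinuous envelopes $u^*$ and $u_*$ on $\oO\times[0,\infty)$ are a subsolution and a supersolution. For $p\geq2$ these are the usual notions of \cite{CIL}.

A test function at a point is also one at all nearby points, and $F[\varphi]$ is continuous there. An extremum can be made strict within the class of test functions, without changing $\varphi_t+F[\varphi]$ at the point. Therefore the proof of \cite[Lemma 4.2]{CIL} applies for all $p>1$: the viscosity inequalities pass to the usc envelope of a locally bounded supremum of subsolutions.

We shall use the sup-convolution in time of a bounded usc function $u$ over a compact interval $J$,
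$$u^L(x,t)=\max_{s\in J}\{u(x,s)-L|t-s|\},\qquad t\in J.$$
It is usc, $L$-Lipschitz in $t$, and $u^L\geq u$. The maximum is attained at some $s$ with $|s-t|\leq\tau_L:=2\|u\|_\infty/L$. If $s$ is interior to $J$, a function touching $u^L$ from above at $(x,t)$ touches $u$ at $(x,s)$ after a translation. Hence $u^L$ inherits the subsolution inequality of $u$, with $f(x,s)$ in place of $f(x,t)$.

The first lemma is the interior estimate of \cite{CLP,Ba,AB}. We include a proof, with the type of barrier used there, in order to cover $p<2$.

\begin{lem}\label{holder}
Let $O\subset\R^N$ be open with diameter at most $R$, and let $I$ be an open interval. Let $w$ be a bounded usc subsolution of $w_t+F[w]\leq C_0$ in $O\times I$ which is $L$-Lipschitz in $t$. Then
\begin{equation}\label{loc}
w(x_1,t)-w(x_0,t)\leq K|x_1-x_0|^\beta\qquad\text{if }\ \overline B_{|x_1-x_0|}(x_0)\subset O .
\end{equation}
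In particular $w$ is continuous. If $O=\Omega$, then for all $x,y\in\Omega$,
\begin{equation}\label{glob}
|w(x,t)-w(y,t)|\leq K\left(\delta(x,y)+\delta(x,y)^\beta\right).
\end{equation}
The constant $K$ depends only on $N,p,q,R$ and $C_0+L$.
\end{lem}

\begin{proof}
Let $r=|x_1-x_0|$. By a sup-convolution in $x$, which converges pointwise to $w$, we may assume that $w$ is Lipschitz in $x$ near $\overline B_r(x_0)$. Put
$$W(x)=A\left[s^\beta+r^\beta-(r-s)^\beta\right],\qquad s=|x-x_0|.$$
For $0<s<r$ and $\varrho=\min(s,r-s)$, we have $|DW|\geq A\beta\varrho^{-\gamma_*}$ and $\|D^2W\|\leq|DW|/\varrho$. So, for $A$ large depending only on the listed quantities,
$$F[W]\geq|DW|^{p-1}\left(|DW|^{1/\gamma_*}-N\Lambda/\varrho\right)\geq\tfrac12|DW|^q>C_0+L .$$
Fix $t_0\in I$ and maximize $w(x,t)-W(x)-(t-t_0)^2/\tau$ for $x\in\overline B_r(x_0)$ and $t$ near $t_0$, with $\tau$ small. At a maximum point, $2|t-t_0|/\tau\leq L$. The viscosity inequality excludes $0<s<r$, and the infinite slope of $W$ excludes $s=r$. Thus $x=x_0$, and letting $\tau\to0$ gives \eqref{loc} with $K=2A$.

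Now let $\Gamma$ join $x_0=x$ to $y$, with $\int_\Gamma d^{-\gamma_*}ds=l$. Let $x_{j+1}$ be the first point of $\Gamma$ after $x_j$ at distance $d(x_j)/2$ from $x_j$. Each such step contributes at least $c\,d(x_j)^\beta$ to $l$, and increases $w$ by at most $2A\,d(x_j)^\beta$. The process stops at a point $x_n$ with $|y-x_n|\leq\min(d(x_n)/2,R^{\gamma_*}l)$. Summing, we get \eqref{glob}.
\end{proof}

Next, subsolutions satisfy the boundary condition pointwise. For $C^2$-domains this is \cite[Proposition 2.1]{AB}.

\begin{propo}\label{noloss}
Every subsolution $u$ on $[0,T)$ satisfies $u\leq g$ on $\pO\times[0,T)$.
\end{propo}

\begin{proof}
Let $x_0\in\pO$, $0<t_0<T$ and $c>g(x_0,t_0)$. Take a small cylinder of $\R^{N+1}$ around $(x_0,t_0)$ in which $g<c$. Define $w=\max(u,c)$ for $x\in\oO$, and $w=c$ for $x\notin\oO$. This usc function satisfies $w_t+F[w]\leq\sup|f|$ in the whole cylinder. Indeed, where $w>c$ the viscosity inequality for $u$ applies. Where $w=c$, a test function touching from above has a local minimum, so that $\varphi_t=0$ and $F[\varphi]\leq0$.

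For $L$ large, $w^L(\cdot,t_0)$ is continuous by Lemma~\ref{holder}, and it equals $c$ outside $\oO$. As $x_0$ is a limit of exterior points, $u(x_0,t_0)\leq w^L(x_0,t_0)=c$.
\end{proof}

Thus the subsolutions are exactly the locally bounded usc functions which are subsolutions of \eqref{pb} in $\Omega\times(0,T)$ and lie below $u_0$ and $g$ on the parabolic boundary.

For $x_0\in\oO$, $\eta>0$ and $T<\infty$, consider
\begin{equation}\label{barr}
\varphi^\pm(x,t)=u_0(x_0)\pm\left(\eta+A|x-x_0|^k+Bt\right).
\end{equation}
Choose $A$, and then $B$, so large that $\varphi^-$ lies below and $\varphi^+$ above the initial and boundary data, and that $\pm(\varphi^\pm_t+F[\varphi^\pm]-f)>0$, for $t\leq T$. Then $\varphi^-$ is a subsolution on $[0,T)$. Moreover every subsolution $u$ on $[0,T)$ satisfies $u\leq\varphi^+$, because $u-\varphi^+-\eta'/(T_1-t)$ cannot have a positive maximum on $\oO\times[0,T_1)$ if $T_1<T$ and $\eta'>0$.

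\begin{lem}\label{reg}
Let $u$ be a subsolution on $[0,T')$, let $T<T'$ and $\eta>0$. There is a bounded subsolution $w$ on $[0,T)$, Lipschitz in $t$ uniformly in $x$, such that $w\geq u-\eta$.
\end{lem}

\begin{proof}
Let $\eta'=\eta/(2+T)$. Let $\underline w$ be a maximum of finitely many functions $\varphi^-$ with $\underline w(\cdot,0)>u_0-2\eta'$. Define $u^L$ with $J=[0,T_1]$, where $T<T_1<T'$. For $L$ large, $u^L$ is a subsolution in $\Omega\times(\tau_L,T)$ with right-hand side $f+\eta'$, and $u^L\leq g+\eta'$ on $\pO\times[0,T]$. By upper semicontinuity and compactness, we also have $u^L-2\eta'<\underline w$ for $t\leq2\tau_L$. Hence $w=\max(u^L-2\eta'-\eta't,\ \underline w)$ has the required properties.
\end{proof}

\section{The Maximal Solution}

We use Perron's method \cite{Is}. Continuity will come from Lemmas \ref{holder} and \ref{reg}, without any comparison result.

\begin{propo}\label{maxsol}
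For all data there is a solution $u$ such that $w\leq u$ in $\Omega\times[0,T)$ for every $T$ and every subsolution $w$ on $[0,T)$. For each $T<\infty$ there is a modulus of continuity $\omega_T$ such that
\begin{equation}\label{mod}
|u(x,t)-u(y,s)|\leq\omega_T\big(\delta(x,y)+|t-s|\big),\qquad x,y\in\Omega,\quad t,s\in[0,T).
\end{equation}
\end{propo}

\begin{proof}
Let $G$ be smooth and nondecreasing, with $G(t)\geq\|u_0\|_\infty+\|f(\cdot,t)\|_\infty+\|g(\cdot,t)\|_\infty$. Then
\begin{equation}\label{low}
\underline u(t)=-(1+t)G(t)
\end{equation}
is a global subsolution. Let $\bar u$ be the usc envelope of the supremum of all global subsolutions. The bounds $\underline u\leq\bar u\leq\varphi^+$ show that $\bar u$ is locally bounded and that $\bar u(\cdot,0)\leq u_0$. So $\bar u$ is a subsolution. Let $u$ be its restriction to $\Omega\times[0,\infty)$. We have $u^*\leq\bar u$, with equality for $x\in\Omega$, so $u^*$ is a subsolution by Proposition~\ref{noloss}.

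Let $w$ be a subsolution on $[0,T)$, $T_1<T$ and $\eta>0$. The function $\max(w-\eta/(T_1-t),\underline u)$, continued by $\underline u$ for $t\geq T_1$, is a global subsolution. Hence $w\leq u$. In particular $u\geq\varphi^-$, and so $u_*(\cdot,0)\geq u_0$.

Suppose that $u_*$ is not a supersolution. Then, for some test function $\varphi$, the function $u_*-\varphi$ has a strict local minimum equal to $0$ at a point $(x_0,t_0)$ with $t_0>0$ where $\varphi_t+F[\varphi]<f$, and either $x_0\in\Omega$ or $\varphi(x_0,t_0)<g(x_0,t_0)$. Replace $\bar u$ by $\max(\bar u,\varphi+\eta)$ in a small neighborhood of this point. Since $\bar u\geq u_*$, for $\eta>0$ small we obtain a global subsolution. It exceeds $u$ at some points of $\Omega\times(0,\infty)$, a contradiction.

Finally, Lemma~\ref{reg} and maximality give, for each $\eta>0$, a subsolution $w$ which is Lipschitz in $t$ and satisfies $u-\eta\leq w\leq u$ in $\Omega\times[0,T)$. By \eqref{glob}, $w$ is uniformly continuous for the distance $\delta(x,y)+|t-s|$. So is the uniform limit $u$.
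\end{proof}

By \eqref{mod}, we have $u^*=u_*$ on $\{x_0\}\times[0,\infty)$ at every point $x_0\in\pO$ such that
\begin{equation}\label{cauchy}
\delta(x,y)\to0\qquad\text{as }x,y\to x_0,\quad x,y\in\Omega .
\end{equation}

\section{Continuity up to the Boundary}

In this section $\Omega$ has a thick exterior.

\subsection{Subsolutions modeled on the distance $\delta$}

Let $\cM(X)=\min\{\tr(aX):\lambda I\leq a\leq\Lambda I\}$. This operator is superadditive and invariant under orthogonal changes of variables, and $\cM(X)\leq\tr X$.

\begin{lem}\label{corr}
There is $b_0\in C(\oO)\cap C^2(\Omega)$ such that, in $\Omega$,
$$|Db_0|\leq Cd^{\beta-1},\qquad\|D^2b_0\|\leq Cd^{\beta-2},\qquad\cM(D^2b_0)\geq d^{\beta-2}.$$
\end{lem}

\begin{proof}
Let $h_\varrho(x)=(\varrho^2-|x|^2)_+^n$. For $|x|<\varrho$,
$$\cM(D^2h_\varrho)\geq2n(\varrho^2-|x|^2)^{n-2}\left(2(n-1)\lambda|x|^2-N\Lambda\varrho^2\right).$$
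Fix $n\geq3$ such that this is positive whenever $c_0/4\leq|x|<\varrho\leq4$. Let
$$\Sigma=\{|x'|\leq c_0,\ x_N=0\},\qquad H_1(x)=h_{\sqrt2c_0}(x',|x_N|+c_0).$$
The support of $H_1$ meets $\{x_N=0\}$ exactly in $\Sigma$. Outside $\Sigma$, the function $H_1$ is therefore $C^2$ with bounded derivatives, and $\cM(D^2H_1)\geq0$. Moreover $\cM(D^2H_1)$ has a positive lower bound on $\overline B_{c_0/4}\setminus\Sigma$. Hence, for $K$ large, $H=h_4+KH_1$ is continuous, is supported in $\overline B_4$, and satisfies
$$\cM(D^2H)\geq0\ \text{ outside }\Sigma,\qquad\cM(D^2H)\geq c>0\ \text{ on }\overline B_3\setminus\Sigma .$$

Let $r_j=2^{-j}R$ and let $Z_j$ be a maximal $r_j$-separated subset of $\pO$. For $z\in Z_j$, choose a disc of radius $c_0r_j$ in $B_{r_j}(z)\setminus\oO$, and a similarity $S_{j,z}$ of ratio $1/r_j$ which maps it onto $\Sigma$. Put
$$b_0=A\sum_{j\geq0}r_j^\beta\sum_{z\in Z_j}H\circ S_{j,z}.$$
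For each $j$ the supports have bounded overlap, so the series converges uniformly. Near $x\in\Omega$, only the indices with $5r_j\geq d(x)$ contribute, and summing a geometric series gives the upper bounds. If $d(x)\leq r_j<2d(x)$, there is $z\in Z_j$ with $|S_{j,z}x|\leq3$. This term gives the lower bound, for $A$ large.
\end{proof}

When $p>2$, a lower bound on $\cM(D^2w)$ is of no use at critical points of $w$. We remove these points by taking a supremum over balls of variable radius, a construction borrowed from Caffarelli \cite{Ca}.

\begin{lem}\label{peak}
There are $\kappa,c,C>0$ and $b\in C(\oO)$ with the following property. For each $x_1\in\Omega$ there is $w\in C(\Omega)$ such that
\begin{enumerate}[(i)]
\item $|w-b+\kappa\,\delta(\cdot,x_1)|\leq Cd^\beta$ in $\Omega$;
\item at each $x\in\Omega$, $w$ is touched from below by a $C^2$-function $\varphi$ with $D\varphi(x)\neq0$ and $F[\varphi](x)\leq-c\,d(x)^{-q\gamma_*}$.
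\end{enumerate}
In particular $F[w]\leq-c\,d^{-q\gamma_*}$ in the viscosity sense.
\end{lem}

\begin{proof}
All constants below are independent of $x_1$. Let $(\theta_Q)$ be a partition of unity associated with the Whitney cubes $Q$ of $\Omega$, with centers $x_Q$ (see \cite[Chapter VI]{St}). The supports have bounded overlap, $d$ is comparable to $\operatorname{diam}Q$ on $\supp\theta_Q$, and $|D^j\theta_Q|\leq Cd^{-j}$. Put $\tilde d=\sum d(x_Q)\theta_Q$ and $\tilde\delta=\sum\delta(x_Q,x_1)\theta_Q$. The oscillation of $\delta(\cdot,x_1)$ on each support is at most $Cd^\beta$. So, for $j=1,2$,
$$C^{-1}d\leq\tilde d\leq Cd,\quad|D^j\tilde d|\leq Cd^{1-j},\quad|\tilde\delta-\delta(\cdot,x_1)|\leq Cd^\beta,\quad|D^j\tilde\delta|\leq Cd^{\beta-j}.$$
For $C_1$ large, $W=C_1b_0-\tilde\delta$ satisfies $|D^jW|\leq Cd^{\beta-j}$ and $\cM(D^2W)\geq2d^{\beta-2}$.

For $|z|\leq1$, let $x_z=x+\tau\tilde d(x)z$ and $W_z(x)=W(x_z)$. Then
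$$DW_z(x)=(I+O(\tau))DW(x_z),\qquad D^2W_z(x)=D^2W(x_z)+O(\tau d(x)^{\beta-2}).$$
Fix $\tau$ so small that $d(x_z)^{\beta-2}\geq\frac34d(x)^{\beta-2}$ and
$$\cM(D^2W_z)\geq d^{\beta-2},\qquad\tfrac12|DW(x_z)|\leq|DW_z(x)|\leq Cd^{\beta-1},\qquad|W_z-W|\leq Cd^\beta .$$
Set $w=\kappa\max_{|z|\leq1}W_z$ and $b=\kappa C_1b_0$. Then (i) holds.

Fix $x\in\Omega$. On the ball $\overline B_{\tau\tilde d(x)}(x)$, the function $y\mapsto W(y)-d(x)^{\beta-2}|y-x|^2/(2N)$ is subharmonic. It attains its maximum at a point $x_z$ with $|z|=1$. This point also maximizes $W$ on the ball, and the sign of the normal derivative gives $|DW(x_z)|\geq\tau\tilde d(x)d(x)^{\beta-2}/N$. Hence $\varphi=\kappa W_z$ touches $w$ from below at $x$, and $|D\varphi(x)|$ is comparable to $\kappa d(x)^{\beta-1}$. Since $(\beta-1)(q-p+2)=\beta-2$,
$$F[\varphi](x)\leq|D\varphi(x)|^{p-2}\left(-\kappa+(C\kappa)^{q-p+2}\right)d(x)^{\beta-2}\leq-c\,d(x)^{-q\gamma_*},$$
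provided that $\kappa$ is fixed small enough.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Let $x_n\in\Omega$ tend to $x_0\in\pO$ and let $\sigma>0$. We say that $(x_n)$ is \emph{$\sigma$-confined} if
$$\sup_{D_n}d\to0,\qquad\text{where }D_n=\{x\in\Omega:\delta(x,x_n)<\sigma\}.$$
In that case the sets $D_n$ shrink to $x_0$. Indeed, each point of $D_n$ is joined to $x_n$ by a curve in $D_n$ of Euclidean length at most $\sigma\sup_{D_n}d^{\gamma_*}$.

\begin{lem}\label{conf}
If no sequence tending to $x_0$ is $\sigma$-confined, for any $\sigma>0$, then \eqref{cauchy} holds.
\end{lem}

\begin{proof}
Let $e$ be the direction of a chart containing $B_{3r_1}(x_0)$. Translating the ball $B_{d(z)}(z)$, we see that $d(z+he)\geq d(z)$ for $z\in\Omega\cap B_{r_1}(x_0)$ and $0\leq h\leq r_1$.

Let $\sigma$ be small. By assumption there is $r\in(0,r_1/2)$ such that each $x\in\Omega\cap B_r(x_0)$ is joined, by a curve of $\delta$-length less than $\sigma$, to a point $\hat x$ with $d(\hat x)\geq r$. This curve has Euclidean length at most $\sigma R^{\gamma_*}$, so it stays in $B_{r_1}(x_0)$. Let $h=\sigma r^{\gamma_*}$. Following the curve, the segment $[\hat x,\hat x+he]$, and then the translated curve backwards, we get $\delta(x,x+he)\leq3\sigma$. As $x_0+he\in\Omega$, we have $\delta(x+he,y+he)\to0$ when $x,y\to x_0$. Thus $\limsup\delta(x,y)\leq6\sigma$.
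\end{proof}

It is clear that (a) implies (b).

\medskip
\noindent\textbf{(c) implies (a).} We show that the maximal solution $u$ satisfies $u^*=u_*$ on $\{x_0\}\times[0,\infty)$ for every $x_0\in\pO$.

Assume first that $\ell(x_0)<\infty$, and suppose that $x_n\to x_0$ is $\sigma$-confined. For $n$ large, $x_*\notin D_n$. A curve from $x_n$ to $x_*$ of $\delta$-length at most $\ell(x_n)+\sigma/4$ then contains a point $y_n$ with $\delta(x_n,y_n)=\sigma/2$. We get $y_n\to x_0$ and $\ell(y_n)\leq\ell(x_n)-\sigma/4$, which contradicts (c). So \eqref{cauchy} holds by Lemma~\ref{conf}, and we are done in this case.

Assume now that $\ell(x_0)=\infty$. Since $u^*\leq g$, it suffices to prove that $\liminf u(x_n,t_n)\geq g(x_0,t_0)$ whenever $(x_n,t_n)\to(x_0,t_0)$. As $\ell$ is bounded on each set $\{d\geq r\}$, the sequence $(x_n)$ is $\sigma$-confined for every $\sigma$. Fix $T>t_0$, $\eta>0$ and $\psi\in C^2([0,T])$ with
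$$g(x_0,\cdot)-3\eta\leq\psi\leq g(x_0,\cdot)-\eta .$$
Choose $\sigma>1$ such that $\psi-\kappa(\sigma-1)+1<\underline u$ on $[0,T]$, where $\underline u$ is given by \eqref{low}. Let $w_n$ be the function of Lemma~\ref{peak} associated with $x_n$. Uniformly on $D_n\times[0,T]$,
$$W_n(x,t):=w_n(x)-b(x_0)+\psi(t)=\psi(t)-\kappa\delta(x,x_n)+o(1).$$
For $n$ large, $W_n$ is a subsolution of \eqref{pb} in $D_n\times(0,T)$, because $\psi'-c\,d^{-q\gamma_*}\leq f$ there. Also $W_n<\underline u$ where $\sigma-1\leq\delta(\cdot,x_n)<\sigma$. So the function equal to $\max(W_n,\underline u)$ for $x\in D_n$, and to $\underline u$ elsewhere, is a continuous subsolution of \eqref{pb} in $\Omega\times(0,T)$. For $n$ large its usc envelope lies below $u_0$ and $g$, since $W_n\leq g(x_0,t)-\eta/2$ on $D_n$ and $D_n$ shrinks to $x_0$. By maximality,
$$u(x_n,t_n)\geq W_n(x_n,t_n)\geq g(x_0,t_0)-3\eta-o(1),$$
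and $\eta$ is arbitrary.

\medskip
\noindent\textbf{(b) implies (c).} Let $v$ be a continuous solution for the data in (b).

\emph{Step 1. We have $v(x,t)\leq C(1+t+\ell(x))$.} For $C_1,T>0$, consider the continuous function
$$M(x)=\max\Big\{0,\ \sup_{0\leq t<T}\Big(v(x,t)-C_1t-\frac1{T-t}\Big)\Big\}.$$
Where $M>0$, the supremum is attained at some $t\in(0,T)$, so $F[M]\leq-C_1$ there in the viscosity sense. The points where $M=0$ are minimum points, so $F[M]\leq0$ in all of $\Omega$. Hence $M$ satisfies \eqref{glob} with $K$ independent of $C_1$ and $T$.

Fix a closed ball $B\subset\Omega$ centered at $x_*$. For $A$ large, independent of $C_1$ and $T$, the maximum of $M-A|x-x_*|^k$ over $B$ is attained at an interior point $\bar x$. If we choose $C_1>\sup_B\big|F[A|x-x_*|^k]\big|$, then necessarily $M(\bar x)=0$. So $M\leq C(1+\ell)$ by \eqref{glob}, and we let $T\to\infty$.

\emph{Step 2.} It suffices to show that $\ell$ has a limit in $[0,\infty]$ at each $x_0\in\pO$. We may assume that $\liminf_{x\to x_0}\ell(x)<\infty$. Since \eqref{cauchy} implies that $\ell$ has a limit, by Lemma~\ref{conf} we only have to exclude a $\sigma$-confined sequence $x_n\to x_0$.

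Suppose that there is one. Let $w_n$ be as above, let $e$ be the direction of a chart at $x_0$, and put $\eta=\kappa\sigma/6$. By Step 1 and continuity, $v(x_0,t)$ grows at most linearly, so $v(x_0,t_0)<t_0^2$ for some $t_0>0$. Choose $r\in(0,t_0)$ so small that $B_{2r}(x_0)$ lies in the chart and
\begin{gather*}
v<t^2\ \text{ and }\ |v-v(x_0,t_0)|\leq\eta\quad\text{on }Q=(\oO\cap\overline B_r(x_0))\times[t_0-r,t_0+r],\\
|w_n-b(x_0)+\kappa\delta(\cdot,x_n)|\leq\eta\quad\text{in }\Omega\cap B_{2r}(x_0),\ \text{ for all }n.
\end{gather*}
Take $h_n\in(0,r)$ with $h_n\to0$ and $\kappa\delta(x_n+h_ne,x_n)\leq\eta$. Let $(y_n,t_n)$ maximize over $Q$ the continuous function
$$w_n(y+h_ne)-v(y,t)-\kappa\sigma(t-t_0)^2/r^2 .$$
Comparing with the value at $(x_n,t_0)$, we get for $n$ large
$$\kappa\delta(y_n+h_ne,x_n)+\kappa\sigma(t_n-t_0)^2/r^2\leq5\eta<\kappa\sigma .$$
Thus $|t_n-t_0|<r$ and $y_n+h_ne\in D_n$, and so $y_n\to x_0$. The maximum is therefore a local one relative to $\oO\times(0,\infty)$. Since $v<t^2$ on $Q$, the supersolution inequality applies even if $y_n\in\pO$. Using the function $\varphi$ of Lemma~\ref{peak}(ii) in place of $w_n$, we obtain
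$$0\leq2\kappa\sigma/r-c\,d(y_n+h_ne)^{-q\gamma_*}.$$
The right-hand side tends to $-\infty$, a contradiction.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Existence above the critical exponent}

Consider a chart of direction $e$ at $x_0\in\pO$, whose function $\phi$ has $\gamma$-H\"older constant $A$. If $x_N\geq\phi(x')$ and $|h|\leq\rho$, then $x_N+s+h_N-\phi(x'+h')\geq s-\rho-A\rho^\gamma$. Hence
\begin{equation}\label{room}
d(x+se)\geq c\,s^{1/\gamma}\qquad\text{for $x\in\oO$ near $x_0$ and small $s>0$.}
\end{equation}
If $\gamma>\gamma_*$, it follows that $\delta(x,x+he)\leq Ch^{1-\gamma_*/\gamma}$ for $x\in\Omega$ near $x_0$. For fixed small $h>0$, we have $\delta(x+he,y+he)\to0$ as $x,y\to x_0$. Letting then $h\to0$, we obtain \eqref{cauchy} at every boundary point. So the maximal solution is a continuous solution. Uniqueness under \eqref{H} follows from Theorem~\ref{scr}.

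\subsection{Non-existence at the critical exponent}

Let $r_n=2^{-n-2}$ and
$$\phi(s)=-\sup_{n\geq1}\big(r_n^{\gamma_*}-|s-4r_n|^{\gamma_*}\big)_+,\qquad D=\{(x_1,x_2):|x_1|<1,\ \phi(x_1)<x_2<1\}.$$
The function $\phi$ is $\gamma_*$-H\"older continuous. So $D$ is of class $C^{0,\gamma_*}$: it is a rectangle with disjoint spikes attached below the intervals $(3r_n,5r_n)$. Take $\Omega=D$ if $N=2$. If $N\geq3$, take $\Omega=D\times B$, where $B$ is the unit ball of $\R^{N-2}$.

This product is of class $C^{0,\gamma_*}$. Indeed, near a point of $\partial D\times\partial B$, let $e,e'$ be chart directions for $D$ and $B$. Both $D\times\R^{N-2}$ and $\R^2\times B$ are then H\"older epigraphs in the direction $(e,e')$, and so is their intersection. The exterior of $\Omega$ is thick. Near $\partial D\times\overline B$, use the product with $\R^{N-2}$ of a segment exterior to $\overline D$. Near $\overline D\times\partial B$, the exterior contains a half-space.

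Let $x_*=(0,1/2,0)$, the last entry being absent if $N=2$. For $0<s\leq1/2$ we have $d(0,s,0)\geq s$, so $\ell(0,s,0)\leq\int_0^{1/2}\tau^{-\gamma_*}d\tau<\infty$. In the $n$-th spike, at height $s=x_2+r_n^{\gamma_*}$ above the tip, we have $d\leq s^{1/\gamma_*}$. Therefore
$$\ell(x)\geq\int_s^{r_n^{\gamma_*}}\frac{d\tau}\tau$$
there, and $\ell$ is unbounded in each spike. The spikes accumulate at the origin, so $\ell$ has no limit at this point. By Theorem~\ref{crit}, there is no continuous solution for $u_0=0$, $f=0$, $g=t^2$.\qed

\begin{rem}
A single cusp is not enough. Let $\Omega\subset\R^2$ be Lipschitz except at the origin, near which it coincides with $\{x_2>|x_1|^\gamma\}$. By the computations above, $\ell$ has a finite limit at the origin if $\gamma>\gamma_*$, and tends to $+\infty$ if $\gamma\leq\gamma_*$. So there is a unique continuous solution for every $\gamma\in(0,1)$.
\end{rem}

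\section*{Appendix: The Strong Comparison Result in Rough Domains}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}
\setcounter{equation}{0}
\setcounter{lem}{0}

\subsection*{A: Inward Displacements}

Gluing chart directions by cut-off functions is a known tool for domains of class $C^0$; see Ball and Zarnescu \cite{BZ}. We need the following version.

\begin{lem}\label{push}
There are unit vectors $e_0,\dots,e_n$ and functions $\chi_0,\dots,\chi_n\in C_c^\infty(\R^N;[0,1])$ such that:
\begin{enumerate}[(i)]
\item for each $y\in\oO$, $\chi_i(y)=1$ for some $i$;
\item if $i\neq j$ and the supports of $\chi_i$ and $\chi_j$ meet, then $e_i,e_j$ are linearly independent;
\item for each small $\eps>0$ there is $\rho=\rho(\eps)\in(0,\eps]$ such that
\begin{equation}\label{defx}
x:=y+\eps\sum_i\chi_i(y)(2+\sigma_i)e_i+\rho z
\end{equation}
belongs to $\Omega$ whenever $y\in\oO$, $|\sigma_i|\leq1$ and $|z|\leq1$.
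\end{enumerate}
If $\Omega$ is of class $C^{0,\gamma}$, one can take $\rho=c\,\eps^{1/\gamma}$.
\end{lem}

\begin{proof}
Take finitely many cut-off functions $\chi_i$, $i\geq1$, each supported in a chart of direction $e_i$, such that the interiors of the sets $\{\chi_i=1\}$ cover $\pO$. If $e_i=e_j$, replace $\chi_i,\chi_j$ by the single function $1-(1-\chi_i)(1-\chi_j)$. Two charts of opposite directions have no common boundary point. So, after multiplying all the $\chi_i$ by a cut-off function equal to $1$ near $\pO$ and supported close enough to $\pO$, we have (ii). To get (i), add a suitable $\chi_0\in C_c^\infty(\Omega)$, with a vector $e_0$ parallel to none of the others.

By compactness there is $r>0$ such that $\hat x+se_i\in\Omega$ whenever $\hat x\in\oO$, $\operatorname{dist}(\hat x,\supp\chi_i)\leq r$ and $0<s\leq r$. Let $\rho\leq\eps$ be positive and smaller than the minimum of $d(\hat x+se_i)$ over all such $i,\hat x$ and $s\in[\eps,3\eps]$. In the H\"older case, \eqref{room} allows $\rho=c\,\eps^{1/\gamma}$. If $\chi_i(y)=1$, then $y+\eps(2+\sigma_i)e_i+\rho z\in\Omega$. For $\eps$ small, we remain in $\Omega$ when we add the other terms of \eqref{defx} one at a time.
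\end{proof}

As $\chi_i$ is nonnegative with bounded second derivatives, we also have
\begin{equation}\label{gl}
|D\chi_i|^2\leq C\chi_i .
\end{equation}

\subsection*{B: Matching the Diffusion Matrices}

Assumption \eqref{H} is used only in the next lemma. We write $e\otimes b$ for the matrix $eb^T$.

\begin{lem}\label{match}
Assume \eqref{H}. Let $\eps$ be small, $y\in\oO$, $\xi\neq0$ and $|\zeta-\xi|\leq4\eps|\xi|\sum_i|D\chi_i(y)|$. There are $N\times N$ matrices $S_1,S_2$, a number $\theta$ and vectors $b_i$ such that
\begin{gather*}
S_1S_1^T=\theta a(\xi),\qquad S_2S_2^T=a(\zeta),\qquad|\theta-1|\leq C\eps,\qquad|b_i|\leq C\eps\sqrt{\chi_i(y)},\\
\frac1\rho\Big\|S_1-\Big(I+\sum_ie_i\otimes b_i\Big)S_2\Big\|^2=o(1)\quad\text{as }\eps\to0,
\end{gather*}
uniformly in $y,\xi,\zeta$.
\end{lem}

\begin{proof}
Note that $\|a(\xi)-a(\zeta)\|\leq C\eps\sum_i|D\chi_i(y)|$. If $p=2$ or $\gamma>1/2$, take $\theta=1$, $b_i=0$, $S_1=a(\xi)^{1/2}$ and $S_2=a(\zeta)^{1/2}$. The last quantity in the statement is then $0$ if $p=2$, and $O(\eps^{2-1/\gamma})$ if $\gamma>1/2$.

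Let $N\leq3$. Choose $i$ with $\chi_i(y)=1$, so that $D\chi_i(y)=0$. Choose $j\neq i$ with $\chi_j(y)$ as large as possible. By \eqref{gl},
$$\|a(\xi)-a(\zeta)\|\leq C\eps\sqrt{\chi_j(y)} .$$
If $\chi_j(y)=0$, the previous choice gives $S_1=S_2$. Otherwise $e_i$ and $e_j$ span a plane $\Pi$. We work in an orthonormal basis whose first vector is normal to $\Pi$ if $N=3$, and in any orthonormal basis if $N=2$.

Let $S_0$ and $S_2$ be the lower triangular Cholesky factors of $a(\xi)$ and $a(\zeta)$. The Cholesky factor is a Lipschitz function on $\{\lambda I\leq a\leq\Lambda I\}$. Put
$$\sqrt\theta=(S_2)_{11}/(S_0)_{11},\qquad S_1=\sqrt\theta\,S_0,\qquad E=(S_1-S_2)S_2^{-1}.$$
Then $|\theta-1|+\|E\|\leq C\eps\sqrt{\chi_j(y)}$. The matrices $S_1$ and $S_2$ have the same first row, so the first row of $E$ vanishes, and the range of $E$ lies in $\Pi$. Hence $E=e_i\otimes b_i+e_j\otimes b_j$ with $|b_i|+|b_j|\leq C\|E\|$. The other vectors are taken equal to $0$, and $S_1=(I+E)S_2$ exactly.
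\end{proof}

\subsection*{C: Proof of Theorem \ref{scr}}

The second assertion follows from the first and from Proposition~\ref{maxsol}. To prove the first, suppose that $u(y_0,t_0)>v(y_0,t_0)$ for some $y_0\in\Omega$ and $t_0<T$. Then $t_0>0$.

\medskip
\noindent\emph{Step 1. A strict subsolution.} By Lemma~\ref{reg}, after decreasing $T$, we may assume that $T<\infty$, that $u$ and $v$ are bounded, and that $u$ is $L$-Lipschitz in $t$. Then $u$ is continuous in $\Omega\times(0,T)$ by Lemma~\ref{holder}. For $0<\mu<1$, the function $w=\mu u$ satisfies
$$\mu^{p-2}w_t+F[w]+\kappa|Dw|^q\leq\mu^{p-1}f,\qquad\kappa=\mu^{p-1-q}-1>0,$$
and its test functions have $|\varphi_t|\leq L$ at contact points. Fix $t_0<T_1<T_2<T$. Choose $\eta>0$ small, and then $\mu$ close to $1$. The function $U=\mu u-\eta-2\eta t$ then satisfies $U\leq u$ and
\begin{gather}
U_t+F[U]+\kappa|DU|^q\leq f-\eta\quad\text{in }\Omega\times(0,T),\label{strict}\\
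m_0:=U(y_0,t_0)-v(y_0,t_0)-\frac\eta{T_1-t_0}>0 .\nonumber
\end{gather}
From now on only $\eps$ varies.

\medskip
\noindent\emph{Step 2. Penalization.} Let $P(z)=-\log(1-|z|^k)$ on the open unit ball of $\R$ or of $\R^N$. This function is smooth and convex, and $DP$ vanishes only at $0$. Considering separately $|z|\leq1/2$ and $|z|\geq1/2$ for the second estimate, we find
\begin{equation}\label{P}
0\leq P\leq|DP|,\qquad\|D^2P\|\leq C\,\Theta(|DP|),\qquad\text{where }\Theta(r)=r^\nu+r^2,\quad\nu=\frac{k-2}{k-1}.
\end{equation}
The condition $k>p/(p-1)$ means that $p-2+\nu>0$. With $x$ given by \eqref{defx}, we maximize
$$\Psi=U(x,t)-v(y,s)-\eps\sum_i\chi_i(y)P(\sigma_i)-\rho P(z)-\frac{(t-s)^2}\eps-\frac\eta{T_1-s}$$
over $y\in\oO$, $|\sigma_i|<1$, $|z|<1$, $t\in[0,T_2]$ and $s\in[0,T_1)$.

The maximum is attained. Indeed, take a maximizing sequence with $y\to\bar y$. Along it, $|z|$ stays away from $1$ and $s$ from $T_1$. If $\chi_i(\bar y)>0$, then $|\sigma_i|$ stays away from $1$ too. If $\chi_i(\bar y)=0$, we set $\bar\sigma_i=0$, which does not affect the limit of $x$ and does not increase the penalty. We denote the maximum point so obtained by bars. By Lemma~\ref{push}, $\bar x\in\Omega$.

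Take $y=y_0$, $\sigma_i=0$, $z=0$ and $t=s=t_0$. The interior continuity of $U$ gives $U(\bar x,\bar t)-v(\bar y,\bar s)\geq\max\Psi\geq m_0/2$ for $\eps$ small. Moreover $|\bar x-\bar y|+|\bar t-\bar s|\to0$. Recall that $U\leq v$ at $t=0$, and that $U\leq g$ on the lateral boundary by Proposition~\ref{noloss}. Semicontinuity and compactness then give, for $\eps$ small,
$$0<\bar t<T_2,\qquad\bar s>0,\qquad v(\bar y,\bar s)<g(\bar y,\bar s)\ \text{ if }\bar y\in\pO .$$
So the viscosity inequalities are available for both $U$ and $v$. The number $\alpha=2(\bar t-\bar s)/\eps$ satisfies $|\alpha|\leq L+2\eta$.

\medskip
\noindent\emph{Step 3. A family of test functions.} Let $\xi=DP(\bar z)$. Varying $\sigma_i$ and $z$ with $x$ and $y$ fixed, we find
\begin{equation}\label{foc}
P'(\bar\sigma_i)=\xi\cdot e_i\qquad\text{if }\chi_i(\bar y)>0 .
\end{equation}
Let $c_i\in\R^N$ be arbitrary, except that $c_i=0$ if $\chi_i(\bar y)=0$. Put
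\begin{gather*}
\sigma_i(y)=\bar\sigma_i+c_i\cdot(y-\bar y),\qquad\Phi(y)=y+\eps\sum_i\chi_i(y)(2+\sigma_i(y))e_i,\\
\phi(x,y)=\rho P\Big(\frac{x-\Phi(y)}\rho\Big)+\eps\sum_i\chi_i(y)P(\sigma_i(y)).
\end{gather*}
Then $(\bar x,\bar t,\bar y,\bar s)$ is a local maximum point, for $x\in\Omega$ and $y\in\oO$, of
\begin{equation}\label{dbl}
U(x,t)-v(y,s)-\phi(x,y)-\frac{(t-s)^2}\eps-\frac\eta{T_1-s}.
\end{equation}

Suppose that $\xi=0$. Then $\bar z=0$ and all the $\bar\sigma_i$ vanish. With $c_i=0$, we have locally $0\leq\phi(x,\bar y)\leq A|x-\bar x|^k$ and $0\leq\phi(\bar x,y)\leq A|y-\bar y|^k$ for some $A$. Testing with these powers gives $f(\bar y,\bar s)\leq\alpha\leq f(\bar x,\bar t)-\eta$, which is false for $\eps$ small. Hence $\xi\neq0$.

To differentiate $\phi$, put $\tilde P(z)=P(z)-\xi\cdot z$ and $G_i(\sigma)=P(\sigma)-(2+\sigma)\,\xi\cdot e_i$, so that
$$\phi(x,y)=\rho\tilde P\Big(\frac{x-\Phi(y)}\rho\Big)+\xi\cdot(x-y)+\eps\sum_i\chi_i(y)G_i(\sigma_i(y)).$$
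We have $D\tilde P(\bar z)=0$. By \eqref{foc} and \eqref{P}, $G_i'(\bar\sigma_i)c_i=0$ and $|G_i(\bar\sigma_i)|\leq4|\xi|$. Therefore, at $(\bar x,\bar y)$,
$$D_x\phi=\xi,\qquad-D_y\phi=\zeta:=\xi-\eps\sum_iG_i(\bar\sigma_i)D\chi_i(\bar y),$$
and the Hessian form of $\phi$ at $(h_1,h_2)\in\R^N\times\R^N$ is
\begin{equation}\label{hess}
\frac1\rho D^2P(\bar z)\big[h_1-D\Phi(\bar y)h_2\big]^2+\eps\sum_i\Big(G_i(\bar\sigma_i)D^2\chi_i(\bar y)[h_2]^2+\chi_i(\bar y)P''(\bar\sigma_i)(c_i\cdot h_2)^2\Big),
\end{equation}
where $X[h]^2=\langle Xh,h\rangle$.

The vector $\zeta$ does not depend on the $c_i$. We may thus apply Lemma~\ref{match} to $\bar y,\xi,\zeta$ first, and then define $c_i$, when $\chi_i(\bar y)>0$, by
$$\eps\chi_i(\bar y)c_i+\eps(2+\bar\sigma_i)D\chi_i(\bar y)=b_i .$$
If $\chi_i(\bar y)=0$, both sides vanish. With this choice $D\Phi(\bar y)=I+\sum_ie_i\otimes b_i$, and $\chi_i(\bar y)|c_i|^2\leq C$ by \eqref{gl}. By \eqref{P} and \eqref{foc}, the form \eqref{hess} is at most
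\begin{equation}\label{hb}
C\,\Theta(|\xi|)\Big(\frac1\rho|h_1-D\Phi(\bar y)h_2|^2+\eps|h_1|^2+\eps|h_2|^2\Big).
\end{equation}

\medskip
\noindent\emph{Step 4. Conclusion.} We apply the theorem on sums \cite[Theorem 3.2]{CIL} to \eqref{dbl}, in the variables $(x,t)$ and $(y,s)$. It provides elements of the closed semijets of $U$ and $v$, with spatial parts $(\xi,X)$ and $(\zeta,Y)$, such that $X[h_1]^2-Y[h_2]^2$ exceeds \eqref{hess} by at most an arbitrarily small multiple of $|h_1|^2+|h_2|^2$. So we may assume that it is bounded by \eqref{hb}, with a larger $C$. Take for $h_1,h_2$ corresponding columns of $S_1,S_2$, and sum over the columns. By Lemma~\ref{match},
\begin{equation}\label{trace}
\theta\tr(a(\xi)X)-\tr(a(\zeta)Y)\leq o(1)\,\Theta(|\xi|).
\end{equation}
Since $\xi,\zeta\neq0$, the viscosity inequalities pass to the closed semijets. The time derivative is $\alpha$ for $U$, and is smaller than $\alpha$ for $v$. Hence, by \eqref{strict},
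\begin{align*}
\alpha-|\xi|^{p-2}\tr(a(\xi)X)+(1+\kappa)|\xi|^q&\leq f(\bar x,\bar t)-\eta,\\
\alpha-|\zeta|^{p-2}\tr(a(\zeta)Y)+|\zeta|^q&\geq f(\bar y,\bar s).
\end{align*}
We have $|\zeta|=(1+O(\eps))|\xi|$. Multiply the first inequality by $\theta(|\zeta|/|\xi|)^{p-2}=1+O(\eps)$ and subtract the second. Using \eqref{trace}, the bound on $\alpha$ and the uniform continuity of $f$, we obtain
$$\eta+\frac\kappa2|\xi|^q\leq o(1)\left(1+|\xi|^{p-2+\nu}+|\xi|^p\right)\leq o(1)\left(1+|\xi|^q\right),$$
because $0<p-2+\nu<p<q$. This is impossible for $\eps$ small, and the proof is complete.\qed

\end{document}
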